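# Linkages with Few Fixed Vertices and Algebraic Sets

Claude

*Autonomous unpublished manuscript*

A *linkage* $\mathcal L$ in $\mathbb R^d$, $d\ge2$, is a finite graph whose edges have been given positive lengths and some of whose vertices have been fixed at points of $\mathbb R^d$. A *realization* places the other vertices so that every edge has its prescribed length. Edges may cross and vertices may coincide. The realizations form the *configuration space* $\mathcal C(\mathcal L)$. We always assume that every vertex is joined by a path to a fixed one, so $\mathcal C(\mathcal L)$ is a compact real algebraic set.

The classical case is that of a linkage in $\mathbb C$ with just two fixed vertices, at $0$ and $1$. Then $\mathcal C(\mathcal L)$ is called a *moduli space*. Complex conjugation acts on it, and the fixed points of this *reflection* are the collinear realizations. We will determine which spaces are moduli spaces.

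Following Kempe [Ke] and lectures of Thurston, Kapovich and Millson [KM] showed that for every compact real algebraic set $X$, some moduli space is analytically isomorphic to a finite number of copies of $X$. King [K1], [K2] extended this to $\mathbb R^d$, and obtained a complete characterization, with a single copy, when some edges may be flexible cables. The problem of getting one copy with rigid edges is listed as open in [Ko]. For moduli spaces there is an obstruction, noted in [KM, Remark 1.3] and at the end of [K1]: a moduli space with more than one point has a nontrivial involution. We will see that the collinear realizations impose much stronger conditions.

Let $T^N\subset\mathbb C^N$ be the product of $N$ unit circles and let $\mathbf 1=(1,\dots,1)$. Our Laurent polynomials and affine functions always have real coefficients. A *symmetric set* is a subset of $T^N$ defined by Laurent polynomials, or equivalently a real algebraic subset invariant under conjugation. Its *real points* are those in $\{\pm1\}^N$.

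**Theorem 1.** *Let $X$ be a compact real algebraic set with a regular involution $\tau$, and let $F$ be the fixed set. The following are equivalent.*

*a) $(X,\tau)$ is isomorphic to a moduli space with its reflection.*

*b) $(X,\tau)$ is isomorphic to a symmetric set*
$$Z=\{(u,w)\in T^m\times T^n\mid P_1(u,w)=\dots=P_r(u,w)=0\}$$
*such that every real point of $Z$ has $w=\mathbf 1$, and each $P_i(u,\mathbf 1)$ is an affine function of $u$.*

*When these hold, $F$ is finite and we may take $m<2^{|F|-1}$.*

So the equations must be linear along one torus, whose dimension is bounded in terms of the number of collinear realizations, and are otherwise arbitrary. Lemma 3.8 describes the symmetric sets intrinsically.

**Corollary 1.1.** *A symmetric set $Z$ with at most one real point is isomorphic to a moduli space. Suppose instead that $Z$ has exactly two real points, or is a smooth manifold near one of its real points. Then $Z$ is isomorphic to a moduli space if and only if it has an equivariant regular retraction onto an isomorphic copy of some $T^m$ containing all its real points.*

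For manifolds the answer is purely topological. When we say that a moduli space is diffeomorphic to a manifold, we mean in particular that it is a smooth submanifold of the space of vertex positions.

**Theorem 2.** *A closed smooth manifold $M$ of dimension $n\ge1$ is diffeomorphic to a moduli space if and only if it has a free smooth involution. More precisely, a smooth involution of $M$ is equivariantly diffeomorphic to the reflection of a moduli space if and only if it is free, or is the disjoint union of conjugation on $T^n$ and a (possibly empty) free involution.*

A few terms need defining. A map is *regular* if its coordinates are quotients of polynomials with nowhere vanishing denominators. An *isomorphism* is a regular bijection with regular inverse, which is stronger than the analytic isomorphism of [KM] and [K1]. Isomorphisms of sets with group actions are understood to be equivariant.

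## Linkages in Higher Dimensions

Now fix $p+1$ vertices at $0,e_1,\dots,e_p\in\mathbb R^d$, where $1\le p\le d$. The reflection is replaced by the group $G=O(d-p)$ which fixes $\mathbb R^p$ pointwise. The configuration space is isomorphic to a $G$-invariant algebraic subset of some $(S^{d-1})^N$, by Lemma 3.4. The *rank* of a point $(v_1,\dots,v_N)$ is the dimension of the span of $\mathbb R^p$ and the $v_j$.

**Theorem 3.** *Suppose $p\ge2$. Let $Z\subset(S^{d-1})^N$ be a $G$-invariant algebraic set whose points all have rank greater than $d/2$. Then $Z$ is isomorphic to the configuration space of a linkage with fixed vertices $0,e_1,\dots,e_p$.*

**Corollary 3.1.** *If $2p>d$, the configuration spaces of linkages with fixed vertices $0,e_1,\dots,e_p$ are, up to isomorphism, exactly the $G$-invariant algebraic subsets of the spaces $(S^{d-1})^N$. This is false if $2p\le d$.*

**Corollary 3.2.** *Every compact real algebraic set is isomorphic to the configuration space of a linkage in $\mathbb R^d$ with $\lfloor d/2\rfloor+2$ fixed vertices. No smaller number suffices, even up to homeomorphism and even if cables are allowed.*

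A *cable* is an edge whose length is only an upper bound for the distance between its ends. We also get an equivariant form of [K1, Theorem 3], with isomorphism in place of analytic isomorphism.

**Corollary 3.3.** *If $2p>d$, the configuration spaces of cabled linkages with fixed vertices $0,e_1,\dots,e_p$ are, up to isomorphism, exactly the compact subsets of the spaces $(\mathbb R^d)^k$ given by finitely many $G$-invariant polynomial inequalities $h_j\ge0$.*

For comparison, [K2] realizes a general compact algebraic set with $d+1$ fixed vertices and finitely many copies, and has equivariant versions of this for $O(1)$ and for certain actions of $O(2)$.

The empty set is realized by an impossible triangle, so we assume from now on that the sets to be realized are nonempty.

## Linkages and Linear Maps

**Lemma 3.4.** *If the fixed vertices of $\mathcal L$ lie in $\mathbb R^p$, then $\mathcal C(\mathcal L)$ is isomorphic to a subset of $(S^{d-1})^N$ given by equations $\sum c_ju_j=b$, with $c_j\in\mathbb R$ and $b\in\mathbb R^p$.*

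**Proof:** Orient the edges and let $u_j$ be the unit vector along the $j$-th edge. The positions of the vertices are affine in the $u_j$. There is one equation for each cycle and one for each path between fixed vertices. ∎

For the converse we use a many dimensional version of the rigidified parallelogram of [KM]. Let $\Gamma$ be a finite set of maps $Z\to S^{d-1}$ containing the constants $e_1,\dots,e_p$, and let $W$ be its real span. Call a linear map $\lambda\colon W\to\mathbb R^d$ *admissible* if it fixes $e_1,\dots,e_p$ and $|\lambda(\gamma)|=1$ for all $\gamma\in\Gamma$. For example, evaluation at a point of $Z$ is admissible.

**Lemma 3.5.** *There is a linkage $\mathcal L$ whose vertex set is a subset of $W$ containing $\Gamma$, whose fixed vertices are $0,e_1,\dots,e_p$, and whose realizations are exactly the restrictions of the admissible maps.*

**Proof:** Choose a finite $C\subset\mathbb R$ containing $0,1,2$ and the coefficients of a basis of the linear relations among the elements of $\Gamma$. The vertices are the elements $\sum c_\gamma\gamma\in W$ with $c$ in the grid $C^\Gamma$. Whenever two grid points differ in just one coordinate, by $t$, join their images by an edge of length $|t|$. This length is well defined, since it is the distance between the values of the two vertices at any point of $Z$. Admissible maps clearly give realizations.

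Conversely, pull a realization back to a map $\varphi$ on the grid. It is isometric on each grid line, so it is affine in each coordinate separately, and each partial derivative has length one. The derivative in one coordinate is an affine function of any other coordinate, and has length one at three values, so it is constant. Hence $\varphi(c)=\sum c_\gamma y_\gamma$ for unit vectors $y_\gamma$. The chosen relations represent the vertex $0$, so the $y_\gamma$ satisfy them. Thus $\gamma\mapsto y_\gamma$ defines an admissible map. ∎

So to realize an algebraic set $Z\subset(S^{d-1})^N$, it is enough to find a finite set $\Gamma$ of equivariant regular maps, including the coordinates of $Z$, for which every admissible map is an evaluation. Then evaluation is an isomorphism $Z\to\mathcal C(\mathcal L)$.

## Collinear Realizations

The following is Alexander's motion [A], in the form given in [BC, Lemma 1].

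**Lemma 3.6.** *If $2p\le d$, any two distinct realizations $\varphi,\psi$ lying in $\mathbb R^p$ are joined by a path of realizations which leaves $\mathbb R^p$. Cables are allowed.*

**Proof:** Let $J\colon\mathbb R^p\to(\mathbb R^p)^\perp$ be a linear isometric embedding and put
$$\varphi_t=\frac{\varphi+\psi}2+\cos t\,\frac{\varphi-\psi}2+\sin t\,J\frac{\varphi-\psi}2,\qquad 0\le t\le\pi.$$
Fixed vertices do not move. An edge with lengths $a$ in $\varphi$ and $b$ in $\psi$ has squared length $a^2\cos^2(t/2)+b^2\sin^2(t/2)$ in $\varphi_t$. ∎

**Lemma 3.7.** *If a moduli space is a smooth manifold near one collinear realization, then it has an equivariant regular retraction onto an isomorphic copy of some $T^m$ containing all the collinear realizations.*

**Proof:** Use Lemma 3.4, orienting the edges so that the given realization is $\mathbf 1$. The moduli space becomes $Z=T^N\cap(\mathbf 1+L\otimes\mathbb C)$ for a linear subspace $L\subset\mathbb R^N$. We multiply vectors coordinate by coordinate.

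Write the tangent space at $\mathbf 1$ as $\sqrt{-1}\,\Theta$, with $\Theta\subset\mathbb R^N$. If a curve $u(t)$ in $Z$ leaves $\mathbf 1$ with velocity $\sqrt{-1}\,\theta$, then $\mathrm{Re}(u(t)-\mathbf 1)/t^2$ lies in $L$ and tends to $-\theta^2/2$. So $\theta^2\in L$, and by polarization $\theta\theta'\in L$ for all $\theta,\theta'\in\Theta$.

Let $I=L\cap\{0,1\}^N$. The real points of $Z$ are the points $\mathbf 1-2\chi$ with $\chi\in I$. The circle $\mathbf 1+(z-1)\chi$, $|z|=1$, lies in $Z$, so $I\subset\Theta$. Hence if $\chi,\chi'\in I$, then $\chi\chi'$ and $\chi-\chi\chi'$ are in $I$. It follows that the minimal nonzero elements $\chi_1,\dots,\chi_m$ of $I$ have disjoint supports, and that every element of $I$ is a sum of some of them.

So the torus $\{\mathbf 1+\sum(z_j-1)\chi_j\mid z\in T^m\}$ lies in $Z$ and contains all its real points. To retract onto it, read off one coordinate from the support of each $\chi_j$. ∎

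## How to Keep an Image Algebraic

The image of a real algebraic set $X$ under a regular map $\pi$ need not be algebraic, so we need a test. Extend $\pi$ to the points of the complex Zariski closure of $X$ where its denominators are nonzero. By Chevalley's theorem the image is constructible, so its ordinary closure is a complex algebraic set. Therefore *$\pi(X)$ is algebraic provided that every real limit of points $\pi(\zeta_\nu)$, with $\zeta_\nu$ complex points of $X$, lies in $\pi(X)$.* The same holds with a point adjoined to $\pi(X)$.

The complexification of $T^N$ is $(\mathbb C^*)^N$, where $\overline w$ is read as $1/w$. So for maps to a torus, the limits to be examined are those in $T^N$.

We write
$$\kappa(y)=\frac{1+\sqrt{-1}\,y}{1-\sqrt{-1}\,y}.$$
This is an isomorphism from $\mathbb R$ to $S^1-\{-1\}$ which takes negation to conjugation. If $y\in\mathbb C$ and $|\kappa(y)|=1$, then $y$ is real.

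**Lemma 3.8.** *A compact real algebraic set $X$ with a regular involution $\tau$ is isomorphic to a symmetric set if and only if the following hold.*

*1) It is isomorphic to the real locus of a projective variety $V$ with involution, defined over $\mathbb R$ and possibly reducible, such that every complex fixed point is real and the involution is $-1$ on its Zariski tangent space.*

*2) The fixed points are separated by equivariant regular maps $X\to S^1$.*

**Proof:** For a symmetric set, identify $T^N$ with $(\mathbb{RP}^1)^N$ by $\kappa$ and let $V$ be the Zariski closure. Both conditions are inherited from the torus.

Conversely, we may assume $X$ is Zariski dense in $V$. Using $x\mapsto(x,\tau x)$ and the Segre embedding, we may assume $\tau$ changes the signs of some homogeneous coordinates. Choose a basis $c_j$ of the invariant quadratic forms consisting of positive definite forms, and a basis $\ell_i$ of the anti-invariant ones. The $c_j$ have no common complex zero. The common zeros of the $\ell_i$ are the fixed points, which by 1) are finite in number. Let $\pi\colon X\to T^N$ consist of the functions $\kappa(\ell_i/c_j)$ and finitely many maps given by 2).

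Away from the fixed points, the $\ell_i/c_j$ determine the ratios of all quadratic forms, and hence the point, by rational formulas. At a fixed point their differentials span the cotangent space, by 1). So $\pi$ is injective on $X$ and on the Zariski tangent spaces at its points.

Suppose $\zeta_\nu\to\zeta$ in $V(\mathbb C)$ and $\pi(\zeta_\nu)\to\alpha\in T^N$. If $\zeta$ is fixed, it is real. Otherwise some $\ell_i(\zeta)$ is nonzero, and every ratio $\ell_i(\zeta)/c_j(\zeta)$ with $c_j(\zeta)\neq0$ is real. So the values of all real quadratic forms at $\zeta$ have real ratios, and again $\zeta$ is real. Thus $\alpha=\pi(\zeta)$, and $\pi(X)$ is algebraic.

This also shows that the closure of the graph of $\pi$ in $V\times(\mathbb P^1)^N$ has a single reduced point over each point of $\pi(X)$. Its projection to the Zariski closure of $\pi(X)$ is proper and onto. So near such a point the projection is finite, and by Nakayama's lemma it is an isomorphism. Hence $\pi^{-1}$ is regular. ∎

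The next lemma collapses the part of $Z$ where $w=\mathbf 1$ to a point. We put $u_0=1$.

**Lemma 3.9.** *Let $Z$ be as in Theorem 1b). After adding more coordinates $w_i$, without changing the isomorphism type of $Z$ or condition b), there is an equivariant regular map $\pi\colon Z\to T^N$, whose coordinates include $w$, with the following properties. Here $g,h,h_j$ denote Laurent polynomials.*

*1) $\pi=\mathbf 1$ wherever $w=\mathbf 1$, and $Y=\pi(Z)\cup\{\mathbf 1\}$ is a symmetric set whose only real point is $\mathbf 1$.*

*2) For each $j\ge1$ there are finitely many identities $u_j\,g(\pi)=h(\pi)$ on $Z$ such that, for each $\alpha\in Y-\{\mathbf 1\}$, one of them has $g(\alpha)h(\alpha)\ne0$.*

*3) For each $i$ there is an identity $g(\pi)P_i(u,\mathbf 1)=\sum_{j=0}^m u_jh_j(\pi)$ on $Z$ with $g(\mathbf 1)\neq0$ and all $h_j(\mathbf 1)=0$.*

**Proof:** We may assume $n\ge1$. Add a new $w$ coordinate $w'=(1+s)/(1-s)$ for each of the imaginary valued functions $s=(2-w_i-\overline w_i)(u_j-\overline u_j)$. The equation $w'(1-s)=1+s$ holds identically when all $w$ coordinates are $1$, and $w'=1$ at real points. So b) still holds. Moreover, at each point of $Z$ with $w\ne\mathbf 1$ some $w_i$ is now nonreal. Indeed if the old $w$ is real and not $\mathbf 1$, then $u$ is not real, so some $s$ is nonzero.

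Take a finite set of functions $z=(w_i-1)\mu/3$, where $\mu$ is a Laurent monomial in $u$ and $w$. It is to include the cases $\mu=u_j$ and $\mu=w_iu_j$ for all $i,j$, and finitely many others which arise in the proof of 3). Let $\pi$ consist of $w$ and, for each $z$, the two functions
$$v_\pm=\frac{1\pm z}{1\pm\overline z}.$$
They are regular since $|z|\le2/3$.

To prove 1), take a sequence of complex points $(u,w)$ of $Z$ whose images tend to $\alpha\in T^N$. Then $w$ tends to some $w^\circ\in T^n$. Let $z^*(u,w)=z(1/u,1/w)$ be the extension of $\overline z$. We have $1\pm z=v_\pm(1\pm z^*)$ and $|v_\pm|\to1$. Adding the squared absolute values of these two equations gives
$$\frac{1+|z|^2}{1+|z^*|^2}\to1,\qquad\text{while}\qquad |zz^*|\to\frac{|w_i^\circ-1|^2}9.$$
Hence $|z|$ and $|z^*|$ both tend to $|w^\circ_i-1|/3$.

If $w^\circ=\mathbf 1$, it follows that $\alpha=\mathbf 1$. If some $w_i^\circ\ne1$, the cases $\mu=u_j$ give $|u_j|\to1$ for all $j$. Then a subsequence converges to a point of $Z$, and $\alpha\in\pi(Z)$. So $Y$ is algebraic. If $\pi(x)$ is real then $w(x)$ is real, so $w(x)=\mathbf 1$ and $\pi(x)=\mathbf 1$.

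To prove 2), add the equations $\overline v_\pm(1\pm z)=1\pm\overline z$ to get
$$(\overline v_+-\overline v_-)\,z=2-\overline v_+-\overline v_-.$$
For $\mu=u_j$ and $\mu=w_iu_j$ this has the required form. The right side vanishes only when $v_+=v_-=1$, that is, when $z$ is real. If $\alpha=\pi(x)\ne\mathbf 1$, choose $i$ with $w_i(x)$ nonreal. The two values of $z(x)$ are then nonzero with nonreal ratio, so one of them is not real.

To prove 3), call a function $\phi$ on $Z$ *negligible* if $g(\pi)\phi=\sum u_jh_j(\pi)$ for some $g,h_j$ with $g(\mathbf 1)\neq0$ and $h_j(\mathbf 1)=0$. Negligible functions form a module over the Laurent polynomials in $\pi$. On $Z$ we have $P_i(u,\mathbf 1)=P_i(u,\mathbf 1)-P_i(u,w)$. This is a combination, with coefficients Laurent polynomials in $w$, of finitely many functions
$$z_\gamma=(w_l-1)u^\gamma/3,\qquad\gamma\in\mathbb Z^m.$$
So it suffices to fix $l$ and $\gamma$ and make $z_\gamma$ negligible.

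Let $\epsilon_j\in\mathbb Z^m$ be the exponent of $u_j$, so $\epsilon_0=0$. Put $\delta=\gamma-\epsilon_j$ and include $z_\delta$ in our finite set. Since $\overline z_\delta=-\overline w_lz_{-\delta}$, its function $v_+$ satisfies $v_+-1=z_\delta+v_+\overline w_lz_{-\delta}$. Multiplying by $u_j$ gives
$$z_\gamma+v_+\overline w_l\,z_{2\epsilon_j-\gamma}=u_j(v_+-1),$$
and the right side is negligible. So, modulo negligible functions, we may apply the reflection $\gamma\mapsto2\epsilon_j-\gamma$ at the cost of a sign and a monomial in $\pi$.

One reflection takes $\gamma$ to $-\gamma$. Translation by $\pm2\epsilon_j$ is a product of two reflections, so an even number take $-\gamma$ back to $\gamma$. The total number is odd. Hence $(1+\omega(\pi))z_\gamma$ is negligible for some monomial $\omega$. Since $1+\omega(\mathbf 1)=2$, the function $z_\gamma$ is negligible. ∎

For $p\ge2$ we identify $\mathbb C$ with $\mathbb Re_1+\mathbb Re_2$, so that $T^a\subset(S^{d-1})^a$ with trivial action of $G$. Let $S$ be the unit sphere of $\mathbb Re_1\oplus(\mathbb R^p)^\perp$.

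**Lemma 3.10.** *If $p\ge2$, then $(S^{d-1})^N$ is isomorphic to a $G$-invariant algebraic subset of some $T^a\times S\times\dots\times S$, by a map which preserves rank.*

**Proof:** We embed each factor separately. Write its points as $(x,y)\in\mathbb R^p\times(\mathbb R^p)^\perp$. Let $c_0=1$ and $c_l=2+x_l$, and let
$$\sigma(y)=\frac{(1-y\cdot y)e_1+2y}{1+y\cdot y}\in S.$$
Use the coordinates $\kappa(c_l/c_j)$ and $\sigma(y/c_j)$ for $0\le j,l\le p$. The components in $(\mathbb R^p)^\perp$ are nonzero multiples of $y$, so rank is preserved. The coordinates with $j=0$ give a regular inverse.

Take complex points of the sphere whose images have a real limit. After passing to a subsequence, there is a $j$ such that all $c_l/c_j$ converge, and their limits must be real. So $(1,x)/c_j$ tends to a nonzero real vector $(t,x')$, and $y\cdot y/c_j^2$ tends to $\rho=t^2-|x'|^2$.

The $e_1$ coordinate of $\sigma(y/c_j)$ has its limit in $[-1,1]$. Hence $\rho\ge0$, and so $t\ne0$. Then $x$ has a real limit, and the other coordinates of $\sigma(y/c_j)$ show that $y$ does too. So the image is algebraic. ∎

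## Linkages which Multiply

The following theorem does for us what functional linkages do in [KM] and [K1]. By Lemma 3.5, its hypothesis on $\lambda$ can be enforced by rigid edges.

**Theorem 4.** *Let $Y\subset T^n$ be a nonempty symmetric set with at most one real point, and let $d\ge2$. Any finite set of Laurent monomials on $Y$ is contained in a finite set $\Gamma\ni1$ of equivariant regular maps $Y\to S^1$ with the following property. If $\lambda$ is a linear map from the real span of $\Gamma$ to $\mathbb R^d$ and $|\lambda(B)|=1$ for all $B\in\Gamma$, then*
$$\lambda(f)=\sum_{\alpha\in Y}f(\alpha)c_\alpha,$$
*where $c_{\overline\alpha}=\overline{c_\alpha}$ and the $c_\alpha\in\mathbb C^d$ are pairwise orthogonal for the Hermitian product.*

In particular at most $d$ of the $c_\alpha$ are nonzero. A pair $\alpha\neq\overline\alpha$ contributes
$$\mathrm{Re}f(\alpha)\cdot2\,\mathrm{Re}\,c_\alpha-\mathrm{Im}f(\alpha)\cdot2\,\mathrm{Im}\,c_\alpha.\tag{1}$$
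The two real vectors here are orthogonal and of equal length, and they are orthogonal to those coming from other pairs.

If $d=2$, there is room only for the real point or for one pair. Since $\overline{f(\alpha)}=f(\overline\alpha)$, we then have
$$\lambda(f)=\xi f(\alpha)\quad\text{for some }\xi\in S^1,\ \alpha\in Y.\tag{2}$$

## Proofs of Theorems 1, 2, and 3

We assume Theorem 4 for now.

**Proof of Theorem 1:** Suppose a) holds. By Lemma 3.4 we may take $X\subset T^N$ to be given by affine equations, so $F$ is finite. If $F$ is empty, take $m=0$. Otherwise orient the edges so that $\mathbf 1\in F$. The coordinates restrict to at most $2^{|F|-1}-1$ different nonconstant functions $F\to\{\pm1\}$. Choose one coordinate $u_j$ for each function which occurs. Every other coordinate agrees on $F$ with some $u_j$, possibly $u_0=1$, and we write it as $u_jw_i$. In the coordinates $(u,w)$, condition b) holds.

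Now suppose b) holds, and take $\pi$ and $Y$ from Lemma 3.9. Apply Theorem 4 to $Y$ with $d=2$. Use enough monomials to span the coordinates of $Y$, all the polynomials in Lemma 3.9, and the products of those polynomials with the coordinates. Apply Lemma 3.5 to the maps
$$u_jB(\pi)\colon Z\to S^1,\qquad 0\le j\le m,\quad B\in\Gamma.$$
These include the coordinates of $Z$, so we need only show that an admissible $\lambda$ is an evaluation. By (2) there are $\xi_j\in S^1$ and $\alpha_j\in Y$, with $\xi_0=1$, such that
$$\lambda(u_jf(\pi))=\xi_jf(\alpha_j)$$
for all $f$ in the span of $\Gamma$.

Take an identity $u_jg(\pi)=h(\pi)$ from Lemma 3.9, multiply it by $f(\pi)$ where $f$ is $1$ or a coordinate, and apply $\lambda$. We get
$$\xi_j\,g(\alpha_j)f(\alpha_j)=h(\alpha_0)f(\alpha_0).$$
Unless $\alpha_j=\alpha_0=\mathbf 1$, we can choose the identity so that one side is nonzero for $f=1$. Letting $f$ run over the coordinates then gives $\alpha_j=\alpha_0$. So in any case all the $\alpha_j$ are the same point $\alpha$.

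If $\alpha\ne\mathbf 1$, write $\alpha=\pi(x)$. Then $\xi_j=h(\alpha)/g(\alpha)=u_j(x)$, so $\lambda$ is evaluation at $x$.

If $\alpha=\mathbf 1$, apply $\lambda$ to part 3) of Lemma 3.9. Because $P_i(u,\mathbf 1)$ is affine, we get $g(\mathbf 1)P_i(\xi,\mathbf 1)=0$. So $x=(\xi,\mathbf 1)$ lies in $Z$. Since $\pi(x)=\mathbf 1$, again $\lambda$ is evaluation at $x$. ∎

**Proof of Corollary 1.1:** If there is at most one real point, change the signs of coordinates so that it is $\mathbf 1$, and take $m=0$.

Suppose $r\colon Z\to T^m$ and $s\colon T^m\to Z$ are equivariant regular maps, $rs$ is the identity, and $s(T^m)$ contains the real points. Then $x\mapsto(r(x),x/sr(x))$ is an isomorphism onto the symmetric set
$$\{(u,w)\mid ws(u)\in Z,\ r(ws(u))=u\}.$$
This set contains $T^m\times\{\mathbf 1\}$, and all its real points lie there. So it satisfies b), with every $P_i(u,\mathbf 1)$ zero.

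In the smooth case the converse is Lemma 3.7. If there are two real points, Theorem 1 gives b) with $m=1$. The affine functions $P_i(u,\mathbf 1)$ vanish at $u=\pm1$, hence identically, so $(u,w)\mapsto(u,\mathbf 1)$ is the required retraction. ∎

We will use two results from real algebraic geometry.

- Every compact real algebraic set is isomorphic to the whole real locus of a projective variety [AK, Corollary 2.5.14].
- Every closed smooth manifold is diffeomorphic to a nonsingular algebraic set on which every real vector bundle is induced by a regular map to a Grassmannian [BT].

**Proof of Theorem 2:** Suppose a moduli space $Z$ is a closed $n$-manifold with a collinear realization. Take the retraction $r\colon Z\to T^m\subset Z$ of Lemma 3.7. The only real point of $r^{-1}(\mathbf 1)$ is $\mathbf 1$, and $r$ is a submersion there.

Near $r^{-1}(\mathbf 1)$, the map $\arg r$ to $\mathbb R^m$ is odd. Away from $\mathbf 1$ it is therefore a section of a vector bundle over the quotient manifold, and a small perturbation makes it transverse to zero. Its zero set is then a closed manifold of dimension $k=n-m$, with an involution having exactly one fixed point.

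This is impossible if $k>0$ [CF]. Indeed, removing an invariant ball about the fixed point and taking the quotient would show that $\mathbb{RP}^{k-1}$ is zero in the mod 2 homology of $\mathbb{RP}^\infty$. So $m=n$. Thus $T^n$ is a component of $Z$, and the reflection is free on the other components.

Conversely, let $\tau$ be free on $M$. By the results just quoted, $M/\tau$ is diffeomorphic to a nonsingular algebraic set $Q$, the real locus of a projective variety, on which the double cover is induced by a regular map $\phi\colon Q\to\mathbb{RP}^k$. Let
$$P=\{u\in T^{k+1}\mid\textstyle\sum\mathrm{Re}\,u_j=k+\frac12\}.$$
On $P$ we have $\mathrm{Re}\,u_j\ge\frac12$. So $s=\mathrm{Im}\,u$ takes $P$ diffeomorphically to the hypersurface $\sum\sqrt{1-s_j^2}=k+\frac12$, which meets each ray from $0$ once, transversally. Thus $P$ is a sphere on which conjugation is the antipodal map. Hence
$$M'=\{(u,q)\in P\times Q\mid[\mathrm{Im}\,u]=\phi(q)\}$$
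is an algebraic set and a smooth submanifold, equivariantly diffeomorphic to $M$.

The Zariski closure of $P$ in $(\mathbb P^1)^{k+1}$ has no fixed points, since a fixed point would lie in $\{\pm1\}^{k+1}$ and hence in $P$. By Lemma 3.8, $P\times Q$ and hence $M'$ are isomorphic to symmetric sets without real points. So we may assume $M'\subset T^N$. Theorem 1 now applies both to $M'$ and to
$$(T^n\times\{\mathbf 1\})\cup(\{\mathbf 1\}\times M')\subset T^n\times T^N.$$
This proves the equivariant statement. The first statement follows because $T^n$ also has a free involution. ∎

**Proof of Theorem 3:** By Lemma 3.10 we may assume $Z\subset T^a\times S\times\dots\times S$, with coordinates $t\in T^a$ and $v_1,\dots,v_b\in S$. Put $v_0=e_1$ and $g_{jl}=v_j\cdot v_l$. By averaging a sum of squares over $G$, we see that $Z$ is the zero set of an invariant polynomial $\Phi$. By the first fundamental theorem for the orthogonal group, $\Phi$ is a polynomial in $\mathrm{Re}\,t$, $\mathrm{Im}\,t$ and the $g_{jl}$. Define
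$$w=(\sqrt{-1},\ t,\ (\kappa(g_{jl}))_{j,l})\colon Z\to Y^+=\{\sqrt{-1}\}\times T^{n-1}.$$
The union $Y$ of $Y^+$ and its conjugate is a symmetric set without real points.

By a *scalar* we mean a real polynomial in the real and imaginary parts of the coordinates of $Y^+$. If $f$ is a scalar, then $f$ and $\sqrt{-1}f$ are restrictions of Laurent polynomials. For $g=g_{jl}$, the functions $1/(1+g^2)$, $g/(1+g^2)$ and $g^2/(1+g^2)$ are scalars evaluated at $w$.

We first build the linkage. Let $h=s+s'\eta$, where $s,s'\in\{0,0.1,0.2,0.3,0.4\}$ and $\eta$ is the real or imaginary part of a coordinate of $w$. For each such $h$ and each $g=g_{jl}$, define $V\colon Z\to S$ by
$$(1+2gh+h^2)\,V=(1-h^2)\,v_j+2h(1+gh)\,v_l.\tag{3}$$
This is the reflection of $v_j$ in the line through $v_j+hv_l$. It is regular since $|h|<1$.

Call the following orthonormal pairs *frames*: the pairs $(e_i,e_k)$ with $i\ne k$ and $i,k\le p$, and the pairs $(v,e_k)$ with $2\le k\le p$, where $v$ is one of the $v_j$ or one of the $V$. Take $\Gamma$ from Theorem 4 for $Y$, using all monomials up to a large degree. The argument below involves finitely many identities, known in advance, and the degree need only be large enough for these. Apply Lemma 3.5 to the maps
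$$\mathrm{Re}\,B(w)\,v+\mathrm{Im}\,B(w)\,v',\qquad B\in\Gamma,\quad(v,v')\text{ a frame}.$$
They are equivariant and include the coordinates of $Z$.

Let $\lambda$ be admissible. By (1), for each frame and each $f$ in the span of $\Gamma$,
$$\lambda\big(\mathrm{Re}f(w)\,v+\mathrm{Im}f(w)\,v'\big)=\sum_{\alpha\in Y^+}\mathrm{Re}f(\alpha)\,\lambda_\alpha(v)+\mathrm{Im}f(\alpha)\,\lambda_\alpha(v').\tag{4}$$
The vectors $\lambda_\alpha(v),\lambda_\alpha(v')$ are all mutually orthogonal, and $|\lambda_\alpha(v)|=|\lambda_\alpha(v')|$. At most $d/2$ points $\alpha$ occur. Scalars of degree at most $d$ take arbitrary values on any $d$ points, so $\lambda_\alpha(v)$ does not depend on the frame containing $v$.

Since every $v\ne e_2$ shares a frame with $e_2$, the length of $\lambda_\alpha(v)$ depends only on $\alpha$. Let $A$ be the nonempty set where this length is nonzero, and for $\alpha\in A$ let $v^\alpha$ be the unit vector along $\lambda_\alpha(v)$. An identity $\sum f_\mu(w)v_\mu=0$, with $f_\mu$ scalars and $v_\mu$ members of frames, implies $\sum f_\mu(\alpha)v_\mu^\alpha=0$. To see this, multiply it by a scalar which is $1$ at $\alpha$ and $0$ on the rest of $A$, and apply $\lambda$.

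Next we show that each $\alpha\in A$ comes from a point of $Z$. Suppose the coordinate of $\alpha$ corresponding to $\kappa(g_{jl})$ were $-1$. Then (3), multiplied by $g/(1+g^2)$, would give $V^\alpha=hv_l^\alpha$ for $h=0.1$. This is impossible for unit vectors. So that coordinate is $\kappa(g^\alpha)$ for a real number $g^\alpha$.

Multiplying (3) instead by $1/(1+g^2)$, we find that (3) holds for $g^\alpha,h(\alpha),V^\alpha,v_j^\alpha,v_l^\alpha$. For constant $h$, comparing the squared lengths of its two sides gives
$$h(1-h^2)(1+g^\alpha h)\,(v_j^\alpha\cdot v_l^\alpha-g^\alpha)=0.$$
Taking $h=0.1$ and $h=0.2$, we get $v_j^\alpha\cdot v_l^\alpha=g^\alpha$.

The $e_k^\alpha$ are orthonormal, and those with $k\ge2$ are orthogonal to the $v_j^\alpha$. Choose $R\in O(d)$ with $Re_k^\alpha=e_k$ for all $k\le p$. The $t$ coordinates of $\alpha$ and the vectors $Rv_j^\alpha$ give a point $x$ of $T^a\times S\times\dots\times S$ with $w(x)=\alpha$. The identity $\Phi e_1=0$, divided by suitable powers of the $1+g_{jl}^2$, shows that $x\in Z$. Hence the span $L_\alpha$ of the $e_k^\alpha$ and $v_j^\alpha$ has dimension greater than $d/2$.

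Finally suppose $\alpha\ne\beta$ are both in $A$, and choose $\eta$ with $\eta(\alpha)\ne\eta(\beta)$. Consider the polynomial
$$\big((1-h^2)v_j^\alpha+2h(1+g^\alpha h)v_l^\alpha\big)\cdot\big((1-h'^2)v_j^\beta+2h'(1+g^\beta h')v_l^\beta\big),$$
of degree at most $4$ in $h,h'$. Since $V^\alpha\cdot V^\beta=0$, it vanishes at the points $(s+s'\eta(\alpha),\,s+s'\eta(\beta))$. These form a $5\times5$ grid in suitable linear coordinates, so the polynomial is zero. Its coefficient of $h'$ is $2v_j^\alpha\cdot v_l^\beta$. Together with the orthogonality in (4), this gives $L_\alpha\perp L_\beta$, which is impossible in $\mathbb R^d$.

So $A$ is a single point $\alpha$. Then $v^\alpha=\lambda_\alpha(v)=\lambda(v)$, and we may take $R$ to be the identity. By (3) and (4), $\lambda$ is evaluation at $x$. ∎

**Proofs of Corollaries 3.1, 3.2 and 3.3:** If $2p>d$, then $p\ge2$ and every point has rank greater than $d/2$. So the first part of Corollary 3.1 follows from Lemma 3.4 and Theorem 3. If $2p\le d$, the set $\{\pm e_1\}$ consists of two fixed points of $G$ not joined by a path, so Lemma 3.6 excludes it.

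For Corollary 3.2, apply Lemma 3.8 to two copies of a compact algebraic set $X$, interchanged by the involution. It shows that $X$ is isomorphic to an algebraic subset of a torus. Now use Corollary 3.1 with $p=\lfloor d/2\rfloor+1$.

With fewer fixed vertices, we may assume they all lie in $\mathbb R^p$ for $p=\lfloor d/2\rfloor$. Let $X$ be the disjoint union of a point and a figure eight. The isolated point and the crossing point are fixed by every homeomorphism of $X$. In a configuration space they would therefore be fixed by $G$, and so would be realizations in $\mathbb R^p$. This contradicts Lemma 3.6.

For Corollary 3.3, configuration spaces of cabled linkages plainly have the stated form. Given such a set, apply $\kappa$ to the first $p$ coordinates of each vector and the map $\sigma$ of Lemma 3.10 to the rest. The image in $Z_0=T^a\times S\times\dots\times S$ is again given by invariant polynomial inequalities $h_j\ge0$. To get them, clear denominators, and use compactness to add inequalities excluding the points at infinity. Omit any $h_j$ of constant sign on $Z_0$.

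Apply the proof of Theorem 3 to the graph of the functions $\kappa(h_j)$ over $Z_0$. Each $\kappa(h_j)$ is a vertex of the resulting linkage. Joining it to $e_2$ by a cable of length $\sqrt2$ imposes exactly the condition $h_j\ge0$. ∎

## Blaschke Products in One Variable

It remains to prove Theorem 4. Choose distinct $a_1,\dots,a_k\in(-1,1)$ with $a_1=0$, and put
$$b_i(w)=\frac{w-a_i}{1-a_iw},\qquad B_I=\prod_{i\in I}b_i\quad\text{for }I\subset\{1,\dots,k\}.$$
These are equivariant regular maps $S^1\to S^1$. Mechanically, each $b_i$ with $i>1$ describes a contraparallelogram, the device used by Kempe [Ke] to operate on angles. Chains of contraparallelograms are also the basis of [G].

Let $Q=\prod(1-a_iw)$ and let $E$ be the real span of the $B_I$. The functions $1,b_1,\dots,b_k$ are independent, so $E$ consists of all $P/Q$ with $P$ a real polynomial of degree at most $k$. In particular, evaluations at any $k+1$ points of the circle are linearly independent on $E\otimes\mathbb C$.

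**Lemma 4.1.** *Suppose $\lambda\colon E\to\mathbb R^d$ is linear and $|\lambda(B_I)|=1$ for all $I$. Then $\lambda(f)=\sum_{\alpha\in S^1}f(\alpha)c_\alpha$ with the $c_\alpha\in\mathbb C^d$ pairwise orthogonal.*

**Proof:** Put $\mu(P)=\lambda(P/Q)$. Consider the quadratic form $q(P)=|\mu(wP)|^2-|\mu(P)|^2$ on polynomials of degree less than $k$. We have
$$|\mu((w-a_i)P)|^2-|\mu((1-a_iw)P)|^2=(1-a_i^2)\,q(P).$$
The polynomials $P_i=Q/(1-a_iw)$ form a basis. For $P=P_i$ the left side is $|\lambda(b_i)|^2-|\lambda(1)|^2=0$. For $P=b_jP_i$ with $j\ne i$, it is $|\lambda(b_ib_j)|^2-|\lambda(b_j)|^2=0$.

Now $w-a_j$ is a combination of $1-a_jw$ and $1-a_iw$ with both coefficients nonzero. So $b_jP_i$ is a combination of $P_i$ and $P_j$ with both coefficients nonzero. It follows that $q=0$.

Hence $\mu(P)\mapsto\mu(wP)$ is a well defined isometry between subspaces of $\mathbb R^d$. As in the classical trigonometric moment problem, extend it to an orthogonal matrix $U$. Then $\mu(P)=P(U)\mu(1)$, so $\lambda(f)=f(U)\lambda(1)$. Let $c_\alpha$ be the component of $\lambda(1)$ in the $\alpha$-eigenspace of $U$. ∎

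## Blaschke Products in Several Variables

We regard $E^{\otimes n}$ as a space of functions on $T^n$.

**Lemma 4.2.** *Let $k\ge2^{n+1}d$. Suppose $\lambda\colon E^{\otimes n}\to\mathbb R^d$ is linear and takes every product $B_{I_1}(w_1)\cdots B_{I_n}(w_n)$ to a unit vector. Then there are sets $\Sigma_j\subset S^1$, each with at most $2^{n-1}d$ points, and vectors $c_\alpha\in\mathbb C^d$ such that*
$$\lambda(f)=\sum_{\alpha\in\Sigma_1\times\dots\times\Sigma_n}f(\alpha)c_\alpha.$$

**Proof:** We start with a fact about cubes. If a nonempty set $A\subset\{0,1\}^k$ meets no square face in exactly one vertex, then $|A|\ge2^{k-1}$. This is clear for $k=1$. In general, split the cube into two opposite facets. If $A$ meets both, use induction. If it misses one, then each edge of the other has both ends in $A$ or neither, so $A$ is that whole facet.

Now fix $J=(I_2,\dots,I_n)$, a point in a product of $n-1$ cubes. By Lemma 4.1, the map
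$$f\mapsto\lambda(f\otimes B_{I_2}\otimes\dots\otimes B_{I_n})$$
is a combination of evaluations at no more than $d$ points. For $\alpha\in S^1$, let $A_\alpha$ be the set of $J$ for which $\alpha$ has a nonzero coefficient.

For $i\ne j$ we have $b_j=(b_i-c)/(1-cb_i)$ with $c=b_i(a_j)\neq0$, that is,
$$c-b_i+b_j-c\,b_ib_j=0.$$
So the four maps belonging to a square face of one of our cubes satisfy a linear relation with all coefficients nonzero. They involve at most $4d\le k$ points, so the coefficients of each $\alpha$ satisfy the same relation. Thus $A_\alpha$ meets no such face in exactly one vertex.

Applying the fact about cubes to one factor at a time, we see that a nonempty $A_\alpha$ contains at least the fraction $2^{1-n}$ of all $J$. Each $J$ lies in at most $d$ of the $A_\alpha$. So the set $\Sigma_1$ of those $\alpha$ with $A_\alpha$ nonempty has at most $2^{n-1}d$ points.

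Define the other $\Sigma_j$ in the same way. The complexification of $\lambda$ kills $f_1\otimes\dots\otimes f_n$ whenever some $f_j$ vanishes on $\Sigma_j$. So it factors through restriction to $\Sigma_1\times\dots\times\Sigma_n$. ∎

Two such expansions of the same map must agree term by term if together they involve at most $k+1$ values of each coordinate. We refer to this as uniqueness.

**Proof of Theorem 4:** Let $y_1,\dots,y_r$ be the functions $\mathrm{Im}\,w_j$ and $\mathrm{Im}(w_jw_l)$, $1\le j,l\le n$. They all vanish exactly at the real points. If $\mathrm{Im}\,w_j\ne0$, then $\mathrm{Im}\,w_j$ and $\mathrm{Im}(w_j^2)$ determine $w_j$, after which $\mathrm{Im}\,w_l$ and $\mathrm{Im}(w_jw_l)$ determine $w_l$. Since $Y$ has at most one real point, the $y_i$ separate the points of $Y$.

Put $M=(2^{n-1}d)^n$ and consider the equivariant regular maps
$$s_t=\kappa(y_1+ty_2+\dots+t^{r-1}y_r),\qquad t=1,\dots,rM^2.$$
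Two distinct points of $Y$ have the same image under fewer than $r$ of them. So on any set of at most $M$ points of $Y$, some $s_t$ is injective.

Let $\iota\colon Y\to T^N$ have as coordinates $w_1,\dots,w_n$, the given monomials, and the $s_t$. Its image is a graph over $Y$, hence a symmetric set. So it is the zero set in $T^N$ of one polynomial $g$ with real coefficients. Take $k\ge2^{N+1}d+\deg g$, and let $\Gamma$ consist of the maps $(B_{I_1}\otimes\dots\otimes B_{I_N})\circ\iota$. Since $b_1(w)=w$, it contains the given monomials.

Let $\lambda$ be as in the theorem. By Lemma 4.2,
$$\lambda(f\circ\iota)=\sum_\alpha f(\alpha)c_\alpha\qquad\text{for }f\in E^{\otimes N},$$
where $\alpha$ runs over a grid with at most $2^{N-1}d$ values of each coordinate. Let $A$ be the set where $c_\alpha\ne0$. Since $\lambda$ is real, uniqueness gives $c_{\overline\alpha}=\overline{c_\alpha}$.

If $P$ has degree less than $2^{N-1}d$ in each variable, then $f=gP/\prod_jQ(w_j)$ lies in $E^{\otimes N}$ and $f\circ\iota=0$. So $\sum f(\alpha)c_\alpha=0$, and by linearity this also holds for complex $P$. Choosing $P$ to vanish at all grid points but one, we get $g(\alpha)c_\alpha=0$. Thus $A\subset\iota(Y)$.

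In particular the first $n$ coordinates separate the points of $A$. Restrict $\lambda$ to functions of these coordinates and apply Lemma 4.2 again, now with $n$ variables. By uniqueness, $|A|\le M$.

So one of the coordinates $s_t$ is injective on $A$. Restrict $\lambda$ to functions of that coordinate alone. By Lemma 4.1 and uniqueness, the $c_\alpha$ are pairwise orthogonal. ∎

## Miscellaneous Comments

Not every symmetric set is equivariantly isomorphic to a moduli space. For example, $\{\mathrm{Im}\,w_1=2\,\mathrm{Im}\,w_2\}\subset T^2$ has real points in two different components, which Lemma 3.6 forbids. However, every symmetric set $Z\subset T^N$ becomes a moduli space once a torus is attached along its real points, since
$$\{(u,u^2)\mid u\in Z\}\cup(T^N\times\{\mathbf 1\})$$
satisfies Theorem 1b).

Theorem 1 also settles the case of connected planar linkages with at least one edge and only one fixed vertex. As observed in [K1], their configuration spaces are products $X\times S^1$ with $X$ a moduli space. Every moduli space $X$ occurs: join its two fixed vertices by an edge and release one of them.

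In [K1, Lemma 6.4] it is shown that if all realizations of a planar linkage lie on one line, then the configuration space is discrete. It is suggested there that the space should be a single point, and that cables should make no difference. For a nonempty configuration space, both suggestions follow from Lemma 3.6.

Two questions remain open here. Theorem 2 concerns smooth moduli spaces, and we have not decided whether a singular moduli space can be homeomorphic to a manifold of positive dimension with no free involution. Also, when $d\ge3$ and $2p\le d$ we have the necessary condition of Lemma 3.6 and, for $p\ge2$, the sufficient condition of Theorem 3, but not a complete characterization.

&nbsp;

[A] R. Alexander, Lipschitzian mappings and total mean curvature of polyhedral surfaces I, Trans. Amer. Math. Soc. 288 (1985), pp. 661–678.

[AK] S. Akbulut and H. King, Topology of real algebraic sets, MSRI Publ. 25, Springer-Verlag (1992).

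[BC] K. Bezdek and R. Connelly, Pushing disks apart – the Kneser-Poulsen conjecture in the plane, J. Reine Angew. Math. 553 (2002), pp. 221–236.

[BT] R. Benedetti and A. Tognoli, On real algebraic vector bundles, Bull. Sci. Math. (2) 104 (1980), pp. 89–112.

[CF] P. Conner and E. Floyd, Differentiable periodic maps, Springer-Verlag (1964).

[G] M. Gallet, C. Koutschan, Z. Li, G. Regensburger, J. Schicho and N. Villamizar, Planar linkages following a prescribed motion, arXiv:1502.05623.

[K1] H. King, Planar linkages and algebraic sets, arXiv:math/9807023.

[K2] H. King, Configuration spaces of linkages in $\mathbb R^n$, arXiv:math/9811138.

[Ke] A. B. Kempe, On a general method of describing plane curves of the $n$-th degree by linkwork, Proc. London Math. Soc. 7 (1876), pp. 213–216.

[KM] M. Kapovich and J. Millson, Universality theorems for configuration spaces of planar linkages, Topology 41 (2002), pp. 1051–1107. Numbering follows arXiv:math/9803150.

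[Ko] M. Kourganoff, Universality theorems for linkages in homogeneous surfaces, arXiv:1407.6815.
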